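\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,thmtools,thm-restate,xspace}
\usepackage[hidelinks]{hyperref}

\declaretheorem[name=Theorem]{theorem}
\declaretheorem[name=Lemma,sibling=theorem]{lemma}
\declaretheorem[name=Corollary,sibling=theorem]{corollary}

\newcommand{\CONGEST}{\textsf{CONGEST}\xspace}
\newcommand{\LOCAL}{\textsf{LOCAL}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\indeg}{\operatorname{indeg}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{#1}}

\title{A Short Route to Deterministic $(1+\eps)\Delta$-Edge Coloring in \CONGEST}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that, for every constant $\eps>0$, an $n$-node graph of maximum degree $\Delta$ can be edge colored with $(1+\eps)\Delta+O(1)$ colors in $\tilde O(\log^2\Delta\log n)$ rounds of deterministic \CONGEST. This implies the main theorem of Blikstad \textcircled{r} Maus \textcircled{r} de Vos [arXiv'26], which uses $(1+\eps)\Delta+O(\sqrt{\log n})$ colors and $\tilde O(\log^{2.5}n+\log^2\Delta\log n)$ rounds. On graphs of bounded degree our algorithm takes $O(\log n)$ rounds, which is optimal for fewer than $2\Delta-1$ colors [Chang, He, Li, Pettie, Uitto; SODA'18].

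The earlier proof derandomizes an online algorithm and rests on its martingale analysis. Ours consists of two elementary steps on graphs of constant degree. Bipartite graphs are colored by repeated halving, where sinkless orientation decides how long alternating trails are cut. General graphs are reduced to bipartite ones by giving nearby nodes nearly orthogonal sign vectors. The only results we use without proof are Linial's coloring algorithm and Hoeffding's inequality.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

An edge coloring of a graph is a partition of its edges into matchings, one per color. We study how to compute such a partition in the \CONGEST model~\cite{Pel00}. The input graph is also the communication network. In each synchronous round, every edge carries $O(\log n)$ bits in both directions, and at the end every node must know the colors of its edges. The \LOCAL model~\cite{Lin92} drops the limit on the message size.

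\paragraph{The greedy threshold.}
With $2\Delta-1$ colors, an uncolored edge always has a free color. Such a coloring can be computed deterministically in $O(\log^*n)$ rounds when $\Delta$ is constant~\cite{Lin92,PR01}, and in polylogarithmic time in general~\cite{FGK17}. Although $\Delta+1$ colors always suffice~\cite{Viz64}, saving even one color over the greedy bound costs a deterministic algorithm $\Omega(\log_\Delta n)$ rounds, even in \LOCAL~\cite{CHLPU18}.

\paragraph{Below the threshold.}
The first polylogarithmic-time deterministic \CONGEST algorithm below $2\Delta-1$ colors is due to Blikstad \textcircled{r} Maus \textcircled{r} de Vos~\cite{BMdV26}. For constant $\eps>0$, their main theorem gives $(1+\eps)\Delta+O(\sqrt{\log n})$ colors in $\tilde O(\log^{2.5}n+\log^2\Delta\log n)$ rounds, where $\tilde O(f)$ stands for $O(f\poly\log f)$. They split the graph into parts of degree $\Theta(\sqrt{\log n})$ and run a derandomized version of the online algorithm of~\cite{BSVW25} on each part. This requires turning the long martingale analysis of~\cite{BSVW25} into locally computable pessimistic estimators. It also requires a tailored schedule and a careful count of the bits that cross each edge.

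Two later results use fewer colors, but neither yields this theorem. Brandt, Narayanan, and Nolin~\cite{BNN26} reach $\Delta+1$ colors in \CONGEST, in $\tilde O(\poly(\Delta)\log^5n)$ rounds. Bourreau, Brandt, and Narayanan~\cite{BBN26} reach $\Delta+1$ colors in $O(f(\Delta)\log n)$ rounds for some function $f$, but only on bipartite graphs and in \LOCAL. We ask the following.

\begin{center}
\emph{Can the bounds of~\cite{BMdV26} be obtained by a direct combinatorial argument?}
\end{center}

\subsection{Our Contributions}

\paragraph{Contribution 1: A short proof of a stronger theorem.}
We give such an argument. It also removes the $\sqrt{\log n}$ term from the palette and the $\log^{2.5}n$ term from the runtime.

\begin{restatable}{theorem}{ThmMain}\label{thm:main}
Fix a constant $\eps>0$. In deterministic \CONGEST, every $n$-node graph of maximum degree $\Delta$ can be edge colored with $(1+\eps)\Delta+O(1)$ colors in $\tilde O(\log^2\Delta\log n)$ rounds. If $\Delta$ is at least a constant $\Delta_0(\eps)$, then $(1+\eps)\Delta$ colors suffice.
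\end{restatable}

Theorem~\ref{thm:main} contains the main theorem of~\cite{BMdV26} for all $n$ and $\Delta$. The same saving in rounds carries over to their corollary on the greedy palette.

\begin{restatable}{corollary}{CorGreedy}\label{cor:greedy}
In deterministic \CONGEST, a $(2\Delta-1)$-edge coloring can be computed in $\tilde O(\log^2\Delta\log n)$ rounds.
\end{restatable}

\paragraph{Contribution 2: Optimal time on graphs of bounded degree.}
Theorem~\ref{thm:main} follows by standard degree splitting from the case of constant degree.

\begin{restatable}{theorem}{ThmBounded}\label{thm:bounded}
For every constant $\eps>0$ there is a constant $C$ such that, for every constant $D\ge1$, graphs of maximum degree at most $D$ can be edge colored with $(1+\eps)D+C$ colors in $O(\log n)$ rounds of deterministic \CONGEST.
\end{restatable}

By~\cite{CHLPU18}, this runtime is optimal whenever the palette has at most $2D-2$ colors. To our knowledge, the smallest palette previously known to be reachable in $O(\log n)$ rounds on general graphs of bounded degree was $3\Delta/2$, in \LOCAL~\cite{BMNSU25}; see the discussion in~\cite{BBN26}. As in~\cite{BMdV26}, $\eps$ is a constant throughout, and we do not optimize the dependence on it.

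\paragraph{Contribution 3: Elementary techniques.}
The proof of Theorem~\ref{thm:bounded} uses no online algorithm, martingale, or potential function. Since it works at constant degree, congestion costs only constant factors. Its first step combines Euler partitions~\cite{Gab76} with the idea of Maus, Nolin, and Schager~\cite{MNS26} to balance the points where long trails are cut. Its second step is a deterministic substitute for the random bipartitions of Karloff and Shmoys~\cite{KS87}, applied in small portions as in the nibble method~\cite{DGP98}.

\paragraph{Outline.}
Section~\ref{sec:overview} states three standard tools and explains the approach. Section~\ref{sec:bip} treats bipartite graphs, Section~\ref{sec:general} proves Theorem~\ref{thm:bounded}, and Section~\ref{sec:congest} derives Theorem~\ref{thm:main} and Corollary~\ref{cor:greedy}. Appendix~\ref{app:related} discusses further related work and the origins of the ideas. Appendix~\ref{app:split} proves the orientation and splitting tools in full.

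\section{Background and Technical Overview}\label{sec:overview}

Graphs are simple unless we call them multigraphs, $\Delta\ge2$, and $\log$ has base $2$. Nodes have distinct $O(\log n)$-bit identifiers and know $n$ and $\Delta$. All algorithms are deterministic \CONGEST algorithms with round bounds known to all nodes. An algorithm that is run on a subgraph communicates only over the edges of that subgraph. Round bounds may hide factors that depend on any quantity declared constant.

\subsection{Three Standard Tools}

At constant degree, local greedy procedures are cheap to run.

\begin{lemma}[Greedy procedures]\label{lem:greedy}
Let $G$ have constant maximum degree and let $r$ be a constant. Consider a sequential procedure that visits every node once, where a visit to $v$ reads and changes only the $O(\log n)$-bit states of the nodes within distance $r$ of $v$. This procedure can be executed, for some visiting order, in $O(\log^*n)$ rounds.
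\end{lemma}
\begin{proof}
Linial's algorithm~\cite{Lin92} properly colors the nodes of a graph of maximum degree $d$ with $O(d^2)$ colors in $O(\log^*n)$ rounds, using $O(\log n)$-bit messages. Run it on the power graph $G^{2r}$, which has constant degree and can be simulated with constant overhead. Then visit the $O(1)$ color classes in turn. Nodes of one class have disjoint radius-$r$ balls, so they can be visited simultaneously in $O(1)$ rounds.
\end{proof}

In particular, a graph of constant maximum degree $d$ can be edge colored with $2d-1$ colors in $O(\log^*n)$ rounds.

The second tool is a consequence of sinkless orientation. We need it for \emph{multigraphs} on the nodes of the network, with at most $n^2$ edges and with loops allowed. A loop adds $2$ to the degree and $1$ to the in-degree. When counting rounds on a multigraph, we treat each of its edges as a separate $O(\log n)$-bit channel.

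\begin{restatable}[Orientation]{lemma}{LemOrient}\label{lem:orient}
Any multigraph can be oriented in $O(\log n)$ rounds so that $\indeg(v)\le\frac23\deg(v)+1$ for every node $v$.
\end{restatable}

The third tool is the degree splitting of~\cite{GHKMSU20}.

\begin{restatable}[Degree splitting]{lemma}{LemSplit}\label{lem:split}
Let $k\ge1$ be an integer and $\alpha\in(0,1]$. In $O(\alpha^{-1}k^2\log^2(2k/\alpha)\log n)$ rounds, the edges of any graph $G$ can be partitioned into subgraphs $G_1,\dots,G_{2^k}$ such that, for all $i$ and $v$,
\[
\left|\deg_{G_i}(v)-\frac{\deg_G(v)}{2^k}\right|\le\alpha\cdot\frac{\deg_G(v)}{2^k}+24 .
\]
\end{restatable}

\subsection{Halving Without Error}

Degree splitting reduces the problem to a large constant degree. It cannot go further, because every part pays its own additive error. In a bipartite graph, an error-free split does exist: pair up the edges at each node and color the resulting trails alternately. However, the trails may be too long to color quickly.

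We cut them by discarding edges. Each stretch of a trail of some large constant length must give up one edge, and we are free to choose which. A knockout tournament, with its matches decided by Lemma~\ref{lem:orient}, makes this choice so that every node loses at most $4$ edges. The bound holds \emph{in total over all parts} of one recursion level. Thus a bipartite graph of degree $m=2^\ell$ splits into $m$ matchings at a loss of only $4\ell$ edges per node.

\subsection{From Bipartite to General Graphs}

In a random cut, a typical node has about half of its edges crossing. Finding one cut in which this holds for all nodes is a Lov\'asz Local Lemma problem, which we avoid. We instead compute $T=O(\log D)$ cuts such that each node behaves well in \emph{most} of them. It suffices to give the nodes vectors in $\{\pm1\}^T$ whose inner products are small for nodes within distance $2$, and such vectors can be chosen greedily.

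The cuts give bipartite subgraphs of degree about $D/2$, and every edge lies in about half of them. We color a small sample from each subgraph in turn. This lowers the maximum degree by almost the number of colors spent, and we repeat until few edges remain at each node.

\section{Bipartite Graphs of Bounded Degree}\label{sec:bip}

In this section, we color almost all edges of a bipartite graph whose degree bound is a power of two.

\begin{lemma}\label{lem:bip}
Let $m=2^\ell$ be a constant. Let $H$ be a bipartite graph of maximum degree at most $m$ in which every node knows whether it is a left or a right node. In $O(\log n)$ rounds, one can properly color edges of $H$ with $m$ colors so that at most $4\ell$ edges at each node stay uncolored.
\end{lemma}
\begin{proof}
We run $\ell$ phases with the following invariant. After $j$ phases, every node has at most $4j$ \emph{discarded} edges, and the other edges are partitioned into $2^j$ \emph{classes}, each of maximum degree at most $m/2^j$. Initially all edges form one class. After $\ell$ phases the classes are $m$ matchings, as required. We describe phase $j+1$, for $j<\ell$.

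\step{Pairing.}
Every node pairs up its edges within each class, leaving at most one edge per class single. Let $P$ be the graph whose vertices are the edges not yet discarded, with two of them adjacent if they form a pair. The pairs made at left nodes are a matching in $P$, and so are the pairs made at right nodes. Hence $P$ consists of paths and even cycles, each contained in one class.

\step{Segments.}
Let $L:=2^{4\ell}$. By Lemma~\ref{lem:greedy}, we compute a maximal family of vertex-disjoint paths in $P$ with exactly $L$ vertices each. We call them \emph{segments}. Every path in $P$ with $3L$ vertices contains a whole segment. Indeed, its middle $L$ vertices meet some segment by maximality, and this segment cannot leave the path because $P$ has maximum degree at most $2$.

\step{Tournament.}
We select one edge of $H$ from each segment by a tournament with $4\ell$ stages. At first, all $L$ edges of a segment are \emph{candidates}. In each stage, every segment groups its remaining candidates into matches of two, and one candidate of each match survives.

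In each of the first $2\ell$ stages, we form a multigraph on the left nodes. For every match $\{e,f\}$, it has an edge joining the left endpoint of $e$ to the left endpoint of $f$. We orient it by Lemma~\ref{lem:orient}, and the candidate at the head survives (either one, in the case of a loop). The degree of a left node in this multigraph is its number of candidates, and its in-degree is its number of survivors. So a left node with $a$ candidates keeps at most $\frac23a+1$ of them. It starts with at most $m$, and after $2\ell$ stages it has at most
\[
(2/3)^{2\ell}\,m+3=(8/9)^{\ell}+3\le4 .
\]
The last $2\ell$ stages do the same with the right endpoints. Candidates are never added, so in the end every node, left or right, is incident to at most $4$ winners. We discard the winners.

\step{Halving.}
Every segment has lost an edge, so all components of what remains of $P$ have fewer than $3L$ vertices. They are paths and even cycles, and we properly $2$-color them by brute force. This splits every class in two. Within one class, a node has at most $m/2^{j+1}$ pairs and single edges altogether, since $m/2^j$ is even. Each of these contributes at most one edge to either half. This restores the invariant.

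\step{Round complexity.}
The segments are edge-disjoint trails of constant length in $H$. Routing each match along its segment therefore simulates the multigraphs with constant overhead. Lemma~\ref{lem:orient} is applied $4\ell^2=O(1)$ times, and everything else takes $O(\log^*n)$ rounds.
\end{proof}

\section{General Graphs of Bounded Degree}\label{sec:general}

This section establishes the bound for constant degree.

\ThmBounded*

Throughout the section, $\eta\in(0,1/14]$ is a constant, and the degree bound $D$ need not be an integer. We set
\[
\gamma:=\eta^3/8\qquad\text{and}\qquad T:=\lceil5\gamma^{-2}\ln D\rceil .
\]

\subsection{An Even Cover by Bipartite Subgraphs}

\begin{lemma}\label{lem:cover}
Let $G$ have maximum degree at most $D$, for a constant $D\ge1/\gamma$. In $O(\log^*n)$ rounds, one can compute bipartite subgraphs $B_1,\dots,B_T$ of $G$, together with their bipartitions, such that
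\begin{enumerate}
\item[(i)] every $B_t$ has maximum degree at most $(1+\eta)D/2$, and
\item[(ii)] every edge of $G$ lies in at least $(1-2\eta)T/2$ of the subgraphs.
\end{enumerate}
\end{lemma}
\begin{proof}
We first choose vectors $x_v\in\{\pm1\}^T$ such that
\begin{equation}\label{eq:orth}
\langle x_u,x_v\rangle\le\gamma T\qquad\text{whenever $u\ne v$ are within distance $2$.}
\end{equation}
By Hoeffding's inequality~\cite{Hoe63}, a uniformly random vector in $\{\pm1\}^T$ has inner product above $\gamma T$ with a fixed one with probability at most $\exp(-\gamma^2T/2)<D^{-2}$. A node has at most $D^2$ other nodes within distance $2$. So a valid vector exists for it whatever the earlier nodes chose, and it can find one by exhaustive search. Thus Lemma~\ref{lem:greedy} computes the vectors.

An edge $uv$ \emph{crosses cut $t$} if $x_u(t)\ne x_v(t)$. Call $v$ \emph{heavy in cut $t$} if more than $(1+\eta)D/2$ of its edges cross that cut. Let $B_t$ consist of the edges that cross cut $t$ and have no endpoint that is heavy in it. Then $B_t$ is bipartite, with sides given by the signs $x_v(t)$, and (i) holds.

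For (ii), fix a node $v$ and let $S:=\sum_{u\in N(v)}x_u$. Exactly $(\deg(v)-x_v(t)S(t))/2$ edges at $v$ cross cut $t$. Hence, if $v$ is heavy in cut $t$, then $|S(t)|>\eta D$. On the other hand, \eqref{eq:orth} applies to any two neighbors of $v$, so
\[
\sum_{t=1}^T S(t)^2=\sum_{u,w\in N(v)}\langle x_u,x_w\rangle\le DT+\gamma D^2T\le2\gamma D^2T .
\]
Therefore $v$ is heavy in at most $2\gamma T/\eta^2=\eta T/4$ cuts. An edge $uv$ crosses $(T-\langle x_u,x_v\rangle)/2\ge(1-\gamma)T/2$ cuts, and it is left out of at most $\eta T/2$ of these because of a heavy endpoint. As $\gamma\le\eta$, this gives (ii).
\end{proof}

This is where we need $G$ to be simple: the edges at $v$ lead to distinct neighbors. For multigraphs, Theorem~\ref{thm:bounded} is false, since a triangle with every edge repeated $D/2$ times needs $3D/2$ colors.

\subsection{Lowering the Degree}

Degree splitting lets us sample edges deterministically at any rate.

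\begin{lemma}\label{lem:sample}
Let $B$ have maximum degree at most $D$, for a constant $D\ge2$, and let $p\in[0,1]$. In $O(\log n)$ rounds, one can compute a subgraph $H\subseteq B$ with $|\deg_H(v)-p\deg_B(v)|\le51\sqrt D$ for all $v$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{lem:split} with $\alpha=1/D$ and $\sqrt D\le2^k<2\sqrt D$. In every part, the degree of $v$ is within $25$ of $\deg_B(v)/2^k$. Let $H$ be the union of the first $\lfloor p2^k\rfloor$ parts. The error is at most $25\cdot2^k+D/2^k\le51\sqrt D$.
\end{proof}

\begin{lemma}\label{lem:nibble}
There is an integer $D_0=D_0(\eta)$ with the following property. For every constant $D\ge D_0$, there is an integer $M\in[1,\eta D]$, computable from $D$ and $\eta$, such that in $O(\log n)$ rounds one can properly color some edges of any graph $G$ of maximum degree at most $D$ with $M$ colors, leaving at most $D-(1-7\eta)M$ uncolored edges at each node.
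\end{lemma}
\begin{proof}
Let $m$ be the largest power of two with $mT\le\eta D$, and set
\[
M:=mT,\qquad p:=\frac{2m}{(1+2\eta)D},\qquad R:=51\sqrt D+4\log D .
\]
Note that $pT\le2\eta$. For fixed $\eta$ we have $T=O(\log D)$, so for large $D$ the number $m$ exists and $m>\eta D/(2T)=\Omega(D/\log D)$. We choose $D_0\ge1/\gamma$ so that, for all $D\ge D_0$, the number $m$ exists and
\begin{equation}\label{eq:R}
R\le\eta m/2 .
\end{equation}

\step{The algorithm.}
Compute $B_1,\dots,B_T$ by Lemma~\ref{lem:cover}. Then, for $t=1,\dots,T$ in this order:
\begin{enumerate}
\item Apply Lemma~\ref{lem:sample} with rate $p$ to the edges of $B_t$ that are still uncolored, obtaining $H_t$.
\item Apply Lemma~\ref{lem:bip} to $H_t$ with $m$ new colors.
\end{enumerate}
The second step is allowed because, by Lemma~\ref{lem:cover}(i) and~\eqref{eq:R}, the maximum degree of $H_t$ is at most
\[
p\cdot\frac{(1+\eta)D}{2}+R=m-\frac{\eta m}{1+2\eta}+R\le m .
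\]
The algorithm uses $M$ colors and, as $T$ is constant, $O(\log n)$ rounds.

\step{The remaining degree.}
Fix a node $v$, and let $y$ be the total number of its edges that get colored. At any time, at least $\deg_{B_t}(v)-y$ edges of $B_t$ at $v$ are uncolored. By Lemmas~\ref{lem:sample} and~\ref{lem:bip}, iteration $t$ therefore colors at least $p(\deg_{B_t}(v)-y)-R$ edges at $v$. We sum over $t$ and use Lemma~\ref{lem:cover}(ii), $pT\le2\eta$, and $TR\le\eta M$:
\[
y\ \ge\ \frac{(1-2\eta)pT}{2}\deg_G(v)-pTy-TR\ \ge\ \frac{1-2\eta}{1+2\eta}\cdot\frac MD\deg_G(v)-2\eta y-\eta M .
\]
Since $(1-2\eta)/(1+2\eta)^2\ge(1-2\eta)^3\ge1-6\eta$, it follows that $y\ge(1-6\eta)\frac MD\deg_G(v)-\eta M$. Hence
\[
\deg_G(v)-y\le\Bigl(1-(1-6\eta)\frac MD\Bigr)\deg_G(v)+\eta M\le D-(1-7\eta)M .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounded}}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
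Let $\eta:=\min\{\eps,1\}/14$ and $C:=2D_0(\eta)$. We maintain an upper bound on the degree of the uncolored subgraph, initially $D$. While this bound is at least $D_0$, we apply Lemma~\ref{lem:nibble} to the uncolored subgraph, with the current bound and with new colors.

An application that spends $M$ colors lowers the bound by $(1-7\eta)M\ge1/2$, and the bound stays positive. So there are at most $2D=O(1)$ applications, and together they spend at most $D/(1-7\eta)\le(1+\eps)D$ colors. The remaining graph has maximum degree below $D_0$, and we color it greedily with at most $C$ further colors by Lemma~\ref{lem:greedy}.
\end{proof}

\section{\CONGEST Edge Coloring}\label{sec:congest}

It remains to pass from constant to arbitrary degree. We use the usual divide-and-conquer argument~\cite{GS17,GHKMSU20,BMdV26}.

\subsection{Main Result}

\ThmMain*
\begin{proof}
We may assume $\eps\le1$. Let $\delta:=\eps/4$, let $C$ be the constant of Theorem~\ref{thm:bounded} for accuracy $\delta$, and set $d:=(C+48)/\delta$ and $\Delta_0:=2d$. If $\Delta<\Delta_0$, Lemma~\ref{lem:greedy} gives a coloring with $2\Delta-1=O(1)$ colors in $O(\log^*n)$ rounds.

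Otherwise, choose $k\ge1$ with $d\le\Delta/2^k<2d$ and apply Lemma~\ref{lem:split} with $\alpha=\delta$. Each of the $2^k$ parts has maximum degree at most
\[
D:=(1+\delta)\Delta/2^k+24\le4d+24=O(1).
\]
We color the parts by Theorem~\ref{thm:bounded} with accuracy $\delta$, using disjoint palettes. The number of colors is at most
\[
2^k\bigl((1+\delta)D+C\bigr)\le(1+\delta)^2\Delta+\frac{\Delta}{d}(48+C)=\bigl((1+\delta)^2+\delta\bigr)\Delta\le(1+\eps)\Delta .
\]

\step{Round complexity.}
As $k\le\log\Delta$, the splitting takes $O(\log^2\Delta\,(\log\log\Delta)^2\log n)$ rounds. The parts are edge-disjoint, so they are all colored in parallel in $O(\log n)$ rounds.
\end{proof}

\subsection{\texorpdfstring{$(2\Delta-1)$}{(2Delta-1)}-Edge Coloring}

\CorGreedy*
\begin{proof}
If $\Delta\ge\Delta_0(1/2)$, Theorem~\ref{thm:main} with $\eps=1/2$ uses at most $3\Delta/2\le2\Delta-1$ colors. Otherwise $\Delta$ is constant and Lemma~\ref{lem:greedy} applies.
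\end{proof}

\appendix

\section{Further Related Work}\label{app:related}

\paragraph{Edge coloring with few colors.}
Deterministic \LOCAL algorithms in polylogarithmic time are known for $(1+\eps)\Delta$ colors at large degree~\cite{GKMU18} and for $\Delta+1$ colors at small degree~\cite{Ber22,BD25}. For $(3/2+\eps)\Delta$ colors, $O(\log^2\Delta\log n)$ \LOCAL rounds suffice~\cite{MNS26}, improving on~\cite{BMNSU25}. In \CONGEST, combining~\cite{BNN26} with degree splitting already gives the palette of Theorem~\ref{thm:main}, but in $\tilde O(\log^5n)$ rounds. With randomization, $(1+\eps)\Delta$ colors can be reached in $\poly\log\log n$ \CONGEST rounds once $\Delta$ exceeds a constant~\cite{HMN22}.

\paragraph{Cutting alternating trails.}
Coloring a bipartite graph of degree $2^\ell$ by repeated Euler partitions is due to Gabow~\cite{Gab76}. Cutting a long alternating path at a random edge, and handling the cut edges with extra colors, appears in~\cite{DHZ19,SV19}. Closest to Lemma~\ref{lem:bip} is the degree splitting algorithm of~\cite{MNS26}. It also selects disjoint stretches of trails and lets each choose a cutting point, balancing the choices by hypergraph sinkless orientation. We discard edges instead of cutting at nodes, so both endpoints must be balanced, and we balance over all classes of a recursion level at once. In \LOCAL, the bipartite theorem of~\cite{BBN26} is stronger than Lemma~\ref{lem:bip}; its proof is considerably longer, and we do not use it.

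\paragraph{Reductions to bipartite graphs.}
Karloff and Shmoys~\cite{KS87} reduce general graphs to bipartite ones through random cuts. Labeling the nodes with bit strings, so that each position defines a bipartite subgraph, has been used for streaming edge coloring~\cite{CL21,GSt24}. In Lemma~\ref{lem:cover}, the greedy choice of vectors is the Gilbert--Varshamov argument, and the bound on $\sum_tS(t)^2$ is the computation behind the Johnson bound for codes. What we add is to impose the condition only within distance $2$. The number of cuts is then much smaller than the degree, so the additive errors of all cuts together are negligible.

\section{Degree Splitting in \CONGEST}\label{app:split}

We prove Lemmas~\ref{lem:orient} and~\ref{lem:split} for completeness and claim no novelty for them. Sinkless orientation in $O(\log n)$ rounds is due to Ghaffari and Su~\cite{GS17} in \LOCAL and to Nolin~\cite{Nol25} in \CONGEST. The copies of degree $3$, the merging of trails, and the bootstrapping come from~\cite{GHKMSU20}. That this algorithm carries over to \CONGEST was observed, with a proof sketch, in~\cite{BMdV26}.

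\paragraph{Sinkless orientation.}

\LemOrient*
\begin{proof}
Each node $v$ distributes its edge ends among $\lfloor\deg(v)/3\rfloor$ \emph{copies} of degree $3$ and at most one copy of degree $1$ or $2$. There are at most $2n^2$ copies, and they get distinct $O(\log n)$-bit identifiers. It suffices to give every copy of degree $3$ an outgoing edge, because then $\indeg(v)\le\deg(v)-\lfloor\deg(v)/3\rfloor\le\frac23\deg(v)+1$. We work in the multigraph of copies and set $r:=\lceil\log(2n^2)\rceil+1$.

\step{All copies but the leaders.}
For $2r$ rounds, every copy forwards the largest identifier it has seen. A copy $x$ thus learns the largest identifier $\mu(x)$ within distance $2r$, and it first sees it in round $t(x)$, its distance to the owner. Call $x$ a \emph{leader} if $\mu(x)$ is its own identifier. Every other copy $x$ \emph{claims} one edge $xy$ over which $\mu(x)$ arrived in round $t(x)$. Then $\mu(y)\ge\mu(x)$, and $t(y)<t(x)$ in case of equality. So no edge is claimed from both ends. We orient each claimed edge away from the copy that claimed it, and all other edges arbitrarily.

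\step{The leaders.}
Any two leaders are more than $2r$ apart, so their radius-$r$ balls are disjoint. Each leader builds a breadth-first tree of its ball. Some copy $x$ at depth less than $r$ has degree less than $3$ or is incident to a non-tree edge. Otherwise, all copies at depth less than $r$ would have at least two children, giving $2^r>2n^2$ copies. The leader selects one such $x$ by a convergecast.

We reorient edges along the following walk. Go down the tree from the leader to $x$, and stop if $x$ has degree less than $3$. Otherwise take a non-tree edge $xy$, and go up the tree from $y$ until reaching the path from the leader to $x$. This walk stays in the ball and repeats no edge. Every copy of degree $3$ on it now has an outgoing edge on the walk. A copy that lies on no walk is not a leader, and its claimed edge is unchanged. All steps take $O(r)=O(\log n)$ rounds.
\end{proof}

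\paragraph{Degree splitting.}
A \emph{$(\theta,c)$-orientation} is one with $\indeg(v)\le\theta\deg(v)+c$ for all $v$. Every trail has two \emph{ends}, which may be at the same node.

\begin{lemma}\label{lem:trails}
Let $0<\theta\le2/3$ and $c\ge0$, and suppose that a $(\theta,c)$-orientation of any multigraph can be computed in $\tau\ge1$ rounds. Then, for every integer $s\ge1$, the edges of any multigraph can be partitioned in $O(2^s\tau)$ rounds into trails of length at most $2^s$, with at most $\theta^s\deg(v)+3(c+1)$ ends at each node $v$.
\end{lemma}
\begin{proof}
Start with every edge as its own trail, and repeat the following $s$ times. View the trails as the edges of a multigraph and compute a $(\theta,c)$-orientation of it. Each node pairs up its outgoing trails, leaving at most one single, and joins the two trails of each pair at their tails.

A trail has only one tail, so the maximum length at most doubles. A node with $a$ ends keeps at most $\theta a+c+1$ of them, and the bound on the ends follows from $\sum_{i\ge0}\theta^i\le3$. The trails are edge-disjoint, so forwarding messages along them simulates one round of the $i$-th iteration in $2^{i-1}$ rounds. The total is $O(2^s\tau)$.
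\end{proof}

\LemSplit*
\begin{proof}
Let $\beta:=\alpha/(2k)\le1/2$ and $s:=\lceil\log(3/\beta)\rceil\ge3$.

\step{A better orientation.}
Apply Lemma~\ref{lem:trails} with the $(2/3,1)$-orientation of Lemma~\ref{lem:orient} and with $\lceil2\log s\rceil$ iterations. Since $(2/3)^{2\log s}\le1/s$, this leaves at most $\deg(v)/s+6$ ends at each node $v$, in $O(s^2\log n)$ rounds. Orient every trail from one end to the other. The in-degree of a node then exceeds its out-degree by at most its number of ends. So on any multigraph we obtain a $(\theta,3)$-orientation with $\theta:=(1+1/s)/2\le2/3$.

\step{Two parts.}
Apply Lemma~\ref{lem:trails} again, with this orientation algorithm and $s$ iterations. This takes $O(2^ss^2\log n)$ rounds. Since $\theta^s\le3\cdot2^{-s}\le\beta$, it leaves at most $\beta\deg(v)+12$ ends at $v$. Assign the edges of every trail alternately to two parts. Each passage of a trail through $v$ gives one edge to each part. So the degree of $v$ in either part lies between $\frac{1-\beta}{2}\deg(v)-6$ and $\frac{1+\beta}{2}\deg(v)+6$.

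\step{Recursion.}
Split recursively to depth $k$, handling the edge-disjoint parts of each level in parallel. This takes $O(k2^ss^2\log n)=O(\alpha^{-1}k^2\log^2(2k/\alpha)\log n)$ rounds. The additive errors sum to at most $6\sum_{i\ge0}(3/4)^i=24$. The multiplicative errors satisfy $(1+\beta)^k\le\exp(\alpha/2)\le1+\alpha$ and $(1-\beta)^k\ge1-\alpha$.
\end{proof}

\begin{thebibliography}{GHKMSU20}

\bibitem[BBN26]{BBN26}
Y.~Bourreau, S.~Brandt, and A.~Narayanan.
Fast distributed $(\Delta+1)$-edge coloring in bipartite graphs.
arXiv:2610.22690, 2026.

\bibitem[BD25]{BD25}
A.~Bernshteyn and A.~Dhawan.
Fast algorithms for Vizing's theorem on bounded degree graphs.
\emph{J. Combin. Theory Ser. B}, 2025.

\bibitem[Ber22]{Ber22}
A.~Bernshteyn.
A fast distributed algorithm for $(\Delta+1)$-edge-coloring.
\emph{J. Combin. Theory Ser. B}, 2022.

\bibitem[BMdV26]{BMdV26}
J.~Blikstad \textcircled{r} Y.~Maus \textcircled{r} T.~de~Vos.
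Deterministic edge coloring with few colors in CONGEST.
arXiv:2603.02689, 2026.

\bibitem[BMNSU25]{BMNSU25}
S.~Brandt, Y.~Maus, A.~Narayanan, F.~Schager, and J.~Uitto.
On the locality of Hall's theorem.
In \emph{SODA}, 2025.

\bibitem[BNN26]{BNN26}
S.~Brandt, A.~Narayanan, and A.~Nolin.
A fast deterministic algorithm for $(\Delta+1)$-edge coloring in CONGEST.
arXiv:2608.19184, 2026.

\bibitem[BSVW25]{BSVW25}
J.~Blikstad, O.~Svensson, R.~Vintan, and D.~Wajc.
Online edge coloring: Sharp thresholds.
In \emph{FOCS}, 2025.

\bibitem[CHLPU18]{CHLPU18}
Y.-J.~Chang, Q.~He, W.~Li, S.~Pettie, and J.~Uitto.
The complexity of distributed edge coloring with small palettes.
In \emph{SODA}, 2018.

\bibitem[CL21]{CL21}
M.~Charikar and P.~Liu.
Improved algorithms for edge colouring in the W-streaming model.
In \emph{SOSA}, 2021.

\bibitem[DGP98]{DGP98}
D.~Dubhashi, D.~A.~Grable, and A.~Panconesi.
Near-optimal, distributed edge colouring via the nibble method.
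\emph{Theoret. Comput. Sci.}, 1998.

\bibitem[DHZ19]{DHZ19}
R.~Duan, H.~He, and T.~Zhang.
Dynamic edge coloring with improved approximation.
In \emph{SODA}, 2019.

\bibitem[FGK17]{FGK17}
M.~Fischer, M.~Ghaffari, and F.~Kuhn.
Deterministic distributed edge-coloring via hypergraph maximal matching.
In \emph{FOCS}, 2017.

\bibitem[Gab76]{Gab76}
H.~N.~Gabow.
Using Euler partitions to edge color bipartite multigraphs.
\emph{Int. J. Comput. Inform. Sci.}, 1976.

\bibitem[GHKMSU20]{GHKMSU20}
M.~Ghaffari, J.~Hirvonen, F.~Kuhn, Y.~Maus, J.~Suomela, and J.~Uitto.
Improved distributed degree splitting and edge coloring.
\emph{Distributed Computing}, 2020.

\bibitem[GKMU18]{GKMU18}
M.~Ghaffari, F.~Kuhn, Y.~Maus, and J.~Uitto.
Deterministic distributed edge-coloring with fewer colors.
In \emph{STOC}, 2018.

\bibitem[GS17]{GS17}
M.~Ghaffari and H.-H.~Su.
Distributed degree splitting, edge coloring, and orientations.
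In \emph{SODA}, 2017.

\bibitem[GSt24]{GSt24}
P.~Ghosh and M.~Stoeckl.
Low-memory algorithms for online edge coloring.
In \emph{ICALP}, 2024.

\bibitem[HMN22]{HMN22}
M.~M.~Halld\'orsson, Y.~Maus, and A.~Nolin.
Fast distributed vertex splitting with applications.
In \emph{DISC}, 2022.

\bibitem[Hoe63]{Hoe63}
W.~Hoeffding.
Probability inequalities for sums of bounded random variables.
\emph{J. Amer. Statist. Assoc.}, 1963.

\bibitem[KS87]{KS87}
H.~J.~Karloff and D.~B.~Shmoys.
Efficient parallel algorithms for edge coloring problems.
\emph{J. Algorithms}, 1987.

\bibitem[Lin92]{Lin92}
N.~Linial.
Locality in distributed graph algorithms.
\emph{SIAM J. Comput.}, 1992.

\bibitem[MNS26]{MNS26}
Y.~Maus, A.~Nolin, and F.~Schager.
Fast deterministic distributed degree splitting.
arXiv:2604.00724, 2026.

\bibitem[Nol25]{Nol25}
A.~Nolin.
Result on sinkless orientation in CONGEST, 2025, as reported in Appendix~B of~\cite{BMdV26}.

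\bibitem[Pel00]{Pel00}
D.~Peleg.
\emph{Distributed Computing: A Locality-Sensitive Approach}.
SIAM, 2000.

\bibitem[PR01]{PR01}
A.~Panconesi and R.~Rizzi.
Some simple distributed algorithms for sparse networks.
\emph{Distributed Computing}, 2001.

\bibitem[SV19]{SV19}
H.-H.~Su and H.~T.~Vu.
Towards the locality of Vizing's theorem.
In \emph{STOC}, 2019.

\bibitem[Viz64]{Viz64}
V.~G.~Vizing.
On an estimate of the chromatic class of a $p$-graph.
\emph{Diskret. Analiz}, 1964.

\end{thebibliography}

\end{document}
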